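\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\IN{{\mathbb N}}
\def\res{{\upharpoonright}}
\def\conv{{\downarrow}}
\def\age{\mathrm{age}}
\def\fin{\mathsf{fin}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\equivT}{\equiv_{\mathrm{T}}}
\newcommand{\dg}[1]{\mathbf{#1}}

\begin{document}

\title{Nearly Computable Numbers and the 1-3-1 Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real number is \emph{nearly computable} if it has a computable approximation whose step sizes tend to $0$ computably along every computable subsequence. We determine the computably enumerable (c.e.) Turing degrees of these numbers. A c.e.\ degree $\dg a>\dg 0$ contains a nearly computable number if, and only if, the 1-3-1 lattice $M_3$ embeds into the c.e.\ degrees with bottom $\dg 0$ and top $\dg a$. It is also equivalent that $\dg a$ contains two c.e.\ sets forming a minimal pair under weak truth-table reducibility. We show furthermore:
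\begin{itemize}
\item every nearly computable number is computable from a left-computable one,
\item the tops of the copies of $M_3$ with bottom $\dg 0$ are closed under join,
\item no nearly computable number, and hence no such top, joins an incomplete c.e.\ degree to $\dg 0'$.
\end{itemize}
The c.e.\ degrees below nearly computable numbers thus form an ideal with a simple order-theoretic definition. We prove that it is properly contained in the ideal of noncuppable degrees.
\end{abstract}

\section{Introduction}

Following Hertling and Janicki~\cite{HJ24}, we call a real number \emph{nearly computable} if some computable sequence $(x_t)_t$ of dyadic numbers converges to it in such a way that, whichever computable increasing function $s$ is chosen, the differences $x_{s(n+1)}-x_{s(n)}$ tend to $0$ computably. For a left-computable $\alpha\in(0,1)$ this says that every \emph{presentation} of $\alpha$, that is, every c.e.\ prefix-free set $P$ with $\sum_{w\in P}2^{-|w|}=\alpha$, is decidable; see \cite{SW05} and \cite[Prop.~7.2]{HJ24}. Downey and LaForte~\cite{DL02} discovered that such a number need not be computable, and H\"olzl and Janicki~\cite{HoJ} used these numbers to settle a problem on speedability. Recently Hertling and Janicki~\cite{HJ26} turned both constructions into a general method for producing nearly computable numbers with prescribed properties. Their work leads us to ask for an exact description: in which Turing degrees do these numbers occur, and what can they compute?

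Several restrictions are known. No nearly computable number computes a promptly simple set~\cite{DL02,HJ24}, and some nonzero c.e.\ degree bounds no noncomputable, left-computable, nearly computable number~\cite{Wu01}. The closest earlier result is due to Downey and Greenberg~\cite{DG20}. It involves the lattice $M_3$, which consists of a bottom, a top and three incomparable elements between them, and which was first embedded into the c.e.\ degrees by Lachlan~\cite{La72}. Downey and Greenberg proved that a c.e.\ degree bounds a copy of $M_3$ exactly if it bounds a left-computable $\alpha$ whose presentations are all computable from one c.e.\ set $B<_{\mathrm T}\alpha$. Both conditions hold exactly if the degree is not totally ${<}\omega^\omega$-c.a. This result concerns what lies below a degree, and it does not require $B$ or the bottom of the lattice to be computable.

We show that the connection is exact, degree by degree. Call a c.e.\ degree an \emph{$M_3$-top} if it is the top of a lattice embedding of $M_3$ into the c.e.\ degrees with bottom $\dg 0$.
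\begin{itemize}
\item
A nonzero c.e.\ degree contains a nearly computable number if, and only if, it is an $M_3$-top. In that case it contains a left-computable one. So the degrees of the numbers of Downey and LaForte have a natural first-order definition in the c.e.\ degrees.
\item
An arbitrary set is computable from a nearly computable number if, and only if, its degree lies below an $M_3$-top.
\item
No nearly computable number joins an incomplete c.e.\ set to the halting problem. Promptly simple sets have low cupping partners~\cite{AJSS84}, so this strengthens the first restriction above.
\end{itemize}
There are consequences that do not mention real numbers and that are, as far as we know, new. The $M_3$-tops are noncuppable and closed under join. They are precisely the Turing degrees containing a minimal pair of c.e.\ weak truth-table degrees. They generate a definable ideal lying strictly between $\{\dg 0\}$ and the noncuppable degrees.

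Section~\ref{sec:basic} fixes notation and introduces \emph{slow stacks}, the objects through which all our equivalences pass. The main result is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:cup} treats cupping. In Section~\ref{sec:ideal} we construct a noncuppable set that no nearly computable number computes.

\section{Basic Notions and Observations}
\label{sec:basic}

For general computability theory we refer to~\cite{So87}. Let $(\varphi_i)_i$ and $(W_i)_i$ be the standard lists of partial computable functions and c.e.\ sets, let $K$ be the halting problem, and let $\langle\cdot,\cdot\rangle$ be Cantor's pairing function. We write $\varphi_i(n)[t]\conv$ for convergence by stage $t$, and we arrange that this implies $i,n,\varphi_i(n)\leq t$. An oracle computation that converges by stage $t$ queries only numbers below $t$. We put $A\res n:=\{x\in A: x<n\}$. A c.e.\ set $A$ comes with a computable enumeration by finite sets $A[t]$, and it \emph{changes below $n$ during $(t,r]$} if $A[r]\res n\neq A[t]\res n$. Two noncomputable sets form a \emph{wtt-minimal pair} if every set that is weak truth-table reducible to both is computable.

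A sequence \emph{converges computably} if it has a computable modulus of convergence. A real number is \emph{left-computable} if it is the limit of a computable nondecreasing sequence of dyadic numbers. The Turing degree of a real number is that of its binary expansion.

\begin{definition}[\cite{HJ24}]
A sequence $(x_t)_t$ is \emph{nearly computably Cauchy} if $(x_{s(n+1)}-x_{s(n)})_n$ converges computably to $0$ for each computable, strictly increasing $s$. The limits of computable dyadic sequences with this property are the \emph{nearly computable} numbers.
\end{definition}

A \emph{delay} is a computable function $f:\IN\to\IN$ with $f(t)>t$ for all $t$. All our conditions involving a delay become stronger when the delay is enlarged. So we may assume that $f$ is nondecreasing whenever we verify one of them.

\begin{lemma}
\label{lem:delay}
A computable dyadic sequence $(x_t)_t$ is nearly computably Cauchy if, and only if, for every delay $f$ there is a computable $g$ such that $|x_r-x_t|\leq 2^{-n}$ whenever $g(n)\leq t\leq r\leq f(t)$.
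\end{lemma}

\begin{proof}
For ``if'', given $s$, use the delay $f(t):=s(t+1)$. For ``only if'', put $t_0:=0$ and $t_{j+1}:=f(t_j)$. Choose $r_j\in(t_j,t_{j+1}]$ maximizing $d_j:=|x_{r_j}-x_{t_j}|$. The numbers $t_j$ and $r_j$ are neighbours in the increasing enumeration of $\{t_0,r_0,t_1,r_1,\ldots\}$, so $d_j\to0$ computably. If $t_j\leq t<t_{j+1}$ and $t\leq r\leq f(t)$, then $r\leq t_{j+2}$ and $|x_r-x_t|\leq 2d_j+d_{j+1}$.
\end{proof}

Minimal pairs have a property of the same shape.

\begin{lemma}
\label{lem:simultaneous}
Let $A,B$ be c.e.\ sets such that every c.e.\ set wtt-reducible to both is computable. For any enumerations of $A,B$ and any delay $f$ there is a computable $g$ such that, for $t\geq g(n)$, at most one of $A,B$ changes below $n$ during $(t,f(t)]$.
\end{lemma}

\begin{proof}
Let $C$ be the c.e.\ set of all $\langle n,k\rangle$ such that, for some $t\geq k$, both sets change below $n$ during $(t,f(t)]$. From $A\res n$ one computes a bound for all such $t$, and likewise from $B\res n$. Hence $C$ is computable. Let $g(n)$ be the least $k$ with $\langle n,k\rangle\notin C$.
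\end{proof}

Consider a computable sequence $S=(S_t)_t$ of finite sets such that $S_0=\{0\}$ and each $S_{t+1}$ consists of an initial segment of $S_t$ together with $t+1$. In this context natural numbers are called \emph{markers}. The elements of $S_t\setminus S_{t+1}$ are \emph{removed} at stage $t+1$. The removed markers form a c.e.\ set $D_S$, enumerated by $D_S[t]:=\{0,\ldots,t\}\setminus S_t$. The other markers are \emph{permanent} and form the set $S_\infty$.

\begin{definition}
Such a sequence $S$ is a \emph{stack} if $S_\infty$ is infinite. A stack is \emph{slow} if for every delay $f$ there is a computable function $g$ such that
\begin{equation}
\label{eq:slow}
y,z\in S_t,\quad y<z,\quad t\geq g(z)\quad\Longrightarrow\quad y\in S_{f(t)} .
\end{equation}
We call $g$ a \emph{threshold for $f$}. Thresholds are always taken to be nondecreasing with $g(z)\geq z$.
\end{definition}

Thus a sufficiently old marker protects all markers below it for the duration of the delay. No effective passage from $f$ to $g$ is required.

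If $y\in S_t$, then $S_t\cap[0,y]=S_y$. The \emph{height} of $y$ is $h(y):=|S_y|-1$. The \emph{successor} of $y$ in $S_t$ is the next larger element of $S_t$. A stack has exactly one permanent marker of each height, so $h(y)\to\infty$. Any infinite subset of $S_\infty$ computes $D_S$.

To check that a sequence of the above form is a stack, we use the following observation:
\begin{equation}
\label{eq:finite}
\text{if $S_\infty$ is finite, then $S_t=S_\infty\cup\{t\}$ for infinitely many $t$.}
\end{equation}
Indeed, for large $r$ the set $S_\infty$ is a proper initial segment of $S_r$. The next marker of $S_r$ is removed at some stage $t>r$, and this $t$ is as required.

\section{Main Result}
\label{sec:main}

Let $M_\omega$ be the lattice with a bottom, a top, and countably infinitely many pairwise incomparable elements between them. Embeddings of lattices preserve joins and meets.

\begin{theorem}
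\label{thm:main}
For a c.e.\ degree $\dg a>\dg 0$ the following are equivalent.
\begin{enumerate}
\item $\dg a$ contains a nearly computable number.
\item $\dg a$ contains a left-computable, nearly computable number.
\item $\dg a$ contains two c.e.\ sets that form a wtt-minimal pair.
\item $M_3$ embeds into the c.e.\ degrees with bottom $\dg 0$ and top $\dg a$.
\item $M_\omega$ embeds into the c.e.\ degrees with bottom $\dg 0$ and top $\dg a$.
\item $\dg a$ contains $D_S$ for some slow stack $S$.
\end{enumerate}
\end{theorem}

The proof also covers numbers whose degree is not c.e., in the following form.

\begin{theorem}
\label{thm:interpolation}
If $\xi$ is nearly computable and $C$ is a c.e.\ set with $\xi\leqT C$, then there is a left-computable, nearly computable $\alpha$ with $\xi\leqT\alpha\leqT C$.
\end{theorem}

One may always take $C=K$. By Theorem~\ref{thm:main}, the existence theorems of Lachlan~\cite{La72} and of Downey and LaForte~\cite{DL02} imply each other. We record further consequences.

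\begin{corollary}
\label{cor:consequences}
\begin{enumerate}
\item A c.e.\ set computes a noncomputable, nearly computable number if, and only if, its degree bounds an $M_3$-top.
\item A set is computable from a nearly computable number if, and only if, its degree is bounded by an $M_3$-top.
\item The join of two $M_3$-tops is an $M_3$-top.
\item A nonzero c.e.\ degree containing a nearly computable number is not the meet of two larger c.e.\ degrees.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two assertions follow from the two theorems and the existence of $M_3$-tops. If $\alpha$ and $\beta$ are left-computable and nearly computable, then so is $\alpha+\beta$, and $\alpha+\beta\equivT\alpha\oplus\beta$. This gives the third assertion. For the fourth, Lachlan and Soare~\cite{LS80} proved that the lattice obtained by placing a diamond on top of $M_3$ does not embed into the c.e.\ degrees.
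\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:interpolation}}
\label{sec:proof}

In Subsections~\ref{sub:1} and~\ref{sub:2} we extract slow stacks from numbers and from minimal pairs. In Subsections~\ref{sub:3} and~\ref{sub:4} we turn a slow stack into a number, and in Subsections~\ref{sub:5} to~\ref{sub:7} we turn it into minimal pairs. Subsection~\ref{sub:8} assembles the pieces.

\subsection{From a nearly computable number to a slow stack}
\label{sub:1}

\begin{proposition}
\label{prop:number-stack}
If $\xi$ is nearly computable, $C$ is c.e., and $\xi\leqT C$, then there is a slow stack $S$ with $\xi\leqT D_S\leqT C$.
\end{proposition}

\begin{proof}
If $\xi$ is rational, take $S_t=\{0,\ldots,t\}$. So let $\xi$ be irrational, and let $(x_t)_t$ witness that it is nearly computable.

We first arrange that $(x_t)_t$ has a $C$-computable modulus of convergence. Take a dyadic-valued $p\leqT C$ with $|p(n)-\xi|\leq2^{-n}$. Since $C$ is c.e., there are a computable approximation $p_t(n)$ and a function $\mu\leqT C$ with $p_t(n)=p(n)$ for $t\geq\mu(n)$. By searching, we find a computable increasing $s$ with $|x_{s(k)}-p_{s(k)}(n)|\leq2^{1-n}$ for all $n\leq k$. Then $|x_{s(k)}-\xi|\leq3\cdot2^{-n}$ for $k\geq\max\{n,\mu(n)\}$. We replace $(x_t)_t$ by this subsequence, which is again nearly computably Cauchy.

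Each marker $t$ receives an open interval $I_t$ with centre $x_t$ and dyadic radius $\rho_t$, starting with $\rho_0=1$. At stage $t>0$ we remove the markers $y$ with $x_t\notin I_y$. If none remains, put $\rho_t:=1$. Otherwise $\rho_t$ is half the distance from $x_t$ to the complement of $I_y$, where $y$ is the largest remaining marker. The intervals along $S_t$ are nested, so the remaining markers always form an initial segment. Also $\rho_t\leq2^{-h(t)}$. A marker $y$ is permanent exactly if $x_r\in I_y$ for all $r\geq y$. In that case $\xi\in I_y$, since $\xi$ is not an endpoint.

Suppose that $S_\infty$ is finite. Along the stages $t$ given by \eqref{eq:finite}, the radii $\rho_t$ converge to a positive number. Since $(x_t)_t$ converges, all large such $t$ are permanent, a contradiction. So $S$ is a stack.

The permanent marker $y$ of height $n$ satisfies $|\xi-x_y|\leq2^{-n}$, whence $\xi\leqT D_S$. If $y$ is permanent, then $C$ can confirm this: it finds a stage from which on the modulus keeps the sequence in $I_y$, and inspects the terms from $x_y$ up to that stage. Hence $S_\infty$ is c.e.\ in $C$, and $D_S\leqT C$.

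Finally, if $y<z$ are in $S_t$, then $x_t\in I_z$, so $x_t$ has distance at least $\rho_z$ from the complement of $I_y$. Given a delay $f$, Lemma~\ref{lem:delay} lets us compute from $z$ a stage beyond which $|x_r-x_t|<\rho_z$ for $t\leq r\leq f(t)$. This gives \eqref{eq:slow}.
\end{proof}

\subsection{From minimal pairs to a slow stack}
\label{sub:2}

Here the markers stand for iterated uses of reductions. Such layers of uses are familiar from nonembedding proofs; see \cite{CDS98,DG20}.

\begin{proposition}
\label{prop:pairs-stack}
Let $A_1,\ldots,A_n$, with $n\geq2$, be c.e.\ sets, each computable from the join of the others. Suppose that every c.e.\ set wtt-reducible to two of them is computable. Then there is a slow stack $S$ with $D_S\equivT A_1\oplus\cdots\oplus A_n$.
\end{proposition}

\begin{proof}
Let $\Gamma_i$ compute $A_i$ from the other sets. Call a stage $s$ \emph{correct up to $u$} if for all $i$ and $x<u$ the computation of $\Gamma_i(x)$ at stage $s$ converges to $A_i[s](x)$. For each $u$, all large stages are correct up to $u$.

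Put $s_0:=u_0:=0$. Let $s_{t+1}$ be the least stage after $s_t$ that is correct up to $\max\{u_0,\ldots,u_t\}$. In passing from $S_t$ to $S_{t+1}$, remove each $y$ such that some $A_i$ changes below $u_y$ during $(s_t,s_{t+1}]$. Let $y$ be the largest remaining marker; it exists because $0$ is never removed. Let $u_{t+1}$ be the least number exceeding $u_y$ and all queries made at stage $s_{t+1}$ by the computations $\Gamma_i(x)$ with $x<u_y$. The numbers $u_y$ increase along $S_t$, so the remaining markers form an initial segment.

A marker $y$ is permanent exactly if no $A_i$ changes below $u_y$ after stage $s_y$. If $S_\infty$ were finite, then $u_t$ would be eventually constant along the stages in \eqref{eq:finite}, and all large such $t$ would be permanent. So $S$ is a stack. The description of the permanent markers, together with $u_y\geq h(y)$, gives $D_S\equivT A_1\oplus\cdots\oplus A_n$.

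Let $f$ be a delay, let $y<z$ be in $S_t$, and suppose that $y$ is removed at a stage $r\in(t,f(t)]$. Let $y'\leq z$ be the successor of $y$ in $S_t$. The computations used to define $u_{y'}$ are still in place, with the right values, at stage $s_t$. Some $A_i$ changes below $u_y$ during $(s_t,s_r]$, and $s_r$ is correct up to $u_y$. Hence some $A_j$ with $j\neq i$ changes below $u_{y'}$ during $(s_t,s_r]$. So two of the sets change below $u_z$ in this period. Lemma~\ref{lem:simultaneous}, applied to each pair of the enumerations $(A_i[s_t])_t$, bounds $t$ by a computable function of $z$.
\end{proof}

\subsection{From a slow stack to a number: the construction}
\label{sub:3}

\begin{proposition}
\label{prop:stack-number}
For every slow stack $S$ there is a left-computable, nearly computable $\alpha\equivT D_S$.
\end{proposition}

As in \cite{DL02,HJ26}, a large increase of $\alpha$ will be cut into many small ones. The new difficulty is that $S$ dictates both when we may act and when we must have finished. We attach the small pieces to markers that are old enough to be removed one at a time. Which age suffices depends on a guess about the set of total functions, and a wrong guess may leave us waiting forever. We therefore try the most demanding guess first and use further markers as time-outs.

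Guesses are rational numbers. Define
\begin{align*}
\age(y,t)&:=\sum\{2^{-i-1}:\varphi_i(x)[t]\conv\text{ for all }x\leq y\},\\
\theta&:=\sum\{2^{-i-1}:\varphi_i\text{ is total}\}.
\end{align*}
Then $0<\theta<1$. The function $\age$ is computable, nonincreasing in $y$ and nondecreasing in $t$.

\begin{lemma}
\label{lem:age}
\begin{enumerate}
\item If $q<\theta$, then for each $y$ we have $\age(y,t)\geq q$ for all large $t$.
\item For every total computable $g$ there are a rational $q\in(0,\theta)$ and a stage $t_0$ such that $t\geq t_0$ and $\age(y,t)\geq q$ imply $t\geq g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\theta_y:=\lim_t\age(y,t)$ are nonincreasing with limit $\theta$, which gives the first assertion. For the second let $g=\varphi_i$, and choose $q\in(0,\theta)$ above $\theta-2^{-i-1}$. For almost all $y$ we have $\theta_y-2^{-i-1}<q$, and then $\age(y,t)\geq q$ forces $\varphi_i(y)[t]\conv$. Let $t_0$ bound $g$ on the remaining $y$.
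\end{proof}

Let $z\in S_t$ have successor $n$ in $S_t$. We say that $z$ is \emph{$q$-ready} at stage $t$ if $S_t$ has at least $2^n(n+1)$ elements above $z$, and the $2^n(n+1)$-th of them, $y$, satisfies $\age(y,t)\geq q$.

A \emph{task} $\tau$ is born at some stage $b$. It has a \emph{weight} $w(\tau)$, a \emph{rank} $N\leq b$, and a \emph{ladder} $z_0<\cdots<z_L$ of consecutive elements of $S_b$, with $L\geq1$. The \emph{rung} $z_j$ carries the \emph{guess} $j/L$. A task is \emph{open} until it is \emph{paid} or \emph{divided}; afterwards it is \emph{closed}.

\medskip
\noindent{\bf Stage $t$.} Treat each open task $\tau$ born before $t$ as follows.
\begin{itemize}
\item If no rung of $\tau$ is in $S_t$, then $\tau$ is paid.
\item Otherwise let $z_j$ be the largest rung in $S_t$. If $j<L$ and $z_j$ is $j/L$-ready, then $\tau$ is \emph{divided with guess $j/L$}. To do this, let $n$ be the successor of $z_j$, and cut the first $2^n(n+1)$ elements of $S_t$ above $z_j$ into $2^n$ consecutive blocks of size $n+1$. Each block is the ladder of a new task, a \emph{child} of $\tau$, of rank $n$ and weight $2^{-n}w(\tau)$.
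\item In all other cases nothing happens to $\tau$.
\end{itemize}
In addition, if $h(t)\geq2$, a \emph{root} task of rank $t$ and weight $2^{-t}$ is born. Its ladder consists of the $\lfloor h(t)/2\rfloor+1$ largest elements of $S_t$.

\medskip
Let $a_t$ be the total weight of the tasks paid by the end of stage $t$. The sequence $(a_t)_t$ is computable, dyadic, nondecreasing and bounded by $1$. Let $\alpha$ be its limit.

\subsection{From a slow stack to a number: the correctness proof}
\label{sub:4}

When $\tau$ is divided, the original successor $z_{j+1}$ of $z_j$ has been removed. So the rank of the children exceeds the birth stage of $\tau$, and hence its rank. It follows that there are only finitely many tasks of each rank. As $h(t)\to\infty$, there are also only finitely many tasks with a given ladder length.

A \emph{payment under $\tau$} is the payment of $\tau$ or of a descendant of $\tau$. Nothing happens to $\tau$ while its top rung is present. When its bottom rung is removed, so are the ladders of all its descendants. This proves the following.

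\begin{lemma}
\label{lem:window}
No payment under $\tau$ occurs before the stage at which the top rung of $\tau$ is removed. If the bottom rung is removed at stage $r$, then the whole amount $w(\tau)$ has been paid under $\tau$ by the end of stage $r$.
\end{lemma}

\begin{lemma}
$\alpha\equivT D_S$.
\end{lemma}

\begin{proof}
A marker $x$ is permanent if, and only if, there are $y,t$ with
\[ x,y\in S_t,\qquad h(y)\geq2h(x)+2,\qquad \alpha-a_t<2^{-y}. \]
For ``only if'' take $y$ permanent and $t$ large. For ``if'' note that by stage $t$ nothing has been paid under the root of rank $y$. So this root is never paid in full, and its bottom rung, which lies above $x$ in $S_y$, is permanent. Thus $S_\infty$ is c.e.\ in $\alpha$, and $D_S\leqT\alpha$.

Conversely, let $p(\tau)$ be the total amount ever paid under $\tau$. It suffices to compute $p(\tau)$ from $D_S$, uniformly and to any precision. If the bottom rung of $\tau$ is in $D_S$, then $p(\tau)=w(\tau)$. If the top rung is permanent, then $p(\tau)=0$. Otherwise call $\tau$ \emph{mixed}. In that case find its largest permanent rung $z_j$, the next permanent marker $n$, and the $2^n(n+1)$-th permanent marker $y$ above $z_j$. If $\tau$ is open at the end of stage $y$, then any children it gets have permanent ladders, so $p(\tau)=0$. Otherwise $\tau$ has been divided by then, at some stage $b$. The permanent markers form an initial segment of $S_b$, so at most one child is mixed. We evaluate the other children exactly and repeat the procedure with the mixed one. Each repetition at least halves the weight still in doubt.
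\end{proof}

It remains to show that $(a_t)_t$ is nearly computably Cauchy. For a rational $q\in(0,\theta)$ let $H_q(r)$ be the least $t>r$ such that every element of $S_r\cap S_t$ is $q$-ready at stage $t$. For large $t$ these elements are permanent, and a permanent marker is $q$-ready at all large stages by Lemma~\ref{lem:age}. So $H_q$ is a nondecreasing delay. The construction at stage $H_q(r)$ shows:
\begin{equation}
\label{eq:closed}
\begin{array}{l}
\text{if $\tau$ is born by stage $r$ and all its rungs in $S_r$ carry guesses $\leq q$,}\\
\text{then $\tau$ is closed by the end of stage $H_q(r)$.}
\end{array}
\end{equation}
Call a task \emph{$q$-hasty} if it is eventually paid, or eventually divided with a guess smaller than $q$. The next lemma is the central step.

\begin{lemma}
\label{lem:hasty}
For each rational $q\in(0,\theta)$ there is a computable nondecreasing $G$ such that every $q$-hasty task of rank $N$ is closed by the end of stage $G(N)$.
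\end{lemma}

\begin{proof}
Choose a rational $q'\in(q,\theta)$ and a threshold $g'$ for the delay $t\mapsto H_{q'}(t+1)$. Lemma~\ref{lem:age}.2, applied to $g'$, yields $q''$ and $t_0$. Finitely many tasks can be covered by adding a constant to $G$. So consider a $q$-hasty task $\tau$ of rank $N$, born at a stage $b\geq t_0$, whose ladder $z_0<\cdots<z_L$ satisfies $1/L\leq q'-q$.

Choose $j<L$ with $q\leq j/L\leq q'$. Since $\tau$ is $q$-hasty, $z_j$ has been removed by the stage at which $\tau$ is closed. Let $r>b$ be the stage at which $z_{j+1}$ is removed. By \eqref{eq:closed}, $\tau$ is closed by the end of stage $H_{q'}(r)$, so $z_j\notin S_{H_{q'}(r)}$. But $z_j,z_{j+1}\in S_{r-1}$. By \eqref{eq:slow},
\begin{equation}
\label{eq:young}
b<r\leq g'(z_{j+1})\leq g'(b).
\end{equation}
Thus $\tau$ is closed by the end of stage $H_{q'}(g'(b))$.

It remains to bound $b$. If $\tau$ is a root, then $b=N$. Otherwise its parent was divided at stage $b$ with some guess $p$, and $\age(z_{j+1},b)\geq p$. By \eqref{eq:young} and the choice of $q''$ we get $p<q''$. The parent was born before stage $N$, and $N\in S_b$. So the parent has the same rungs in $S_N$ as in $S_b$, and these carry guesses at most $p$. Now \eqref{eq:closed} gives $b\leq H_{q''}(N)$. In both cases $\tau$ is closed by the end of stage $H_{q'}(g'(H_{q''}(N)))$.
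\end{proof}

\begin{lemma}
The sequence $(a_t)_t$ is nearly computably Cauchy.
\end{lemma}

\begin{proof}
Let $f$ be a nondecreasing delay with threshold $g$. Take $q,t_0$ for $g$ from Lemma~\ref{lem:age}.2, and $G$ for $q$ from Lemma~\ref{lem:hasty}. Let $M\in\IN$ and $t\geq\max\{t_0,g(G(M))\}$. By Lemma~\ref{lem:delay} it suffices to show $a_{f(t)}-a_t\leq2^{1-M}$.

No task of rank at most $M$ is paid after stage $t$. The roots of rank greater than $M$ have total weight at most $2^{-M}$. Every other payment during $(t,f(t)]$ is made under a child of some $\tau\in T$, where $T$ is the set of divided tasks of rank at most $M$ whose children have rank greater than $M$. No member of $T$ descends from another, so $\sum_{\tau\in T}w(\tau)\leq1$. A child of $\tau\in T$ has weight at most $2^{-M}w(\tau)$. It is therefore enough to show that, during $(t,f(t)]$, payments occur under at most one child of each $\tau\in T$.

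Suppose that they occur under two children. Let $y$ be the top rung of the lower of their ladders and $z$ the bottom rung of the higher. Let $\tau$ be divided at stage $b$, and put $t':=\max\{t,b\}$. Some payment under the higher child occurs after stage $t'$. By Lemma~\ref{lem:window} we have $z\in S_{t'}$, and hence $y\in S_{t'}$.

If $\tau$ was divided with a guess at least $q$, then $\age(z,t')\geq q$, so $t'\geq g(z)$. If not, then $z\leq b\leq G(M)$, and again $t'\geq g(z)$. Therefore $y\in S_{f(t')}$. By Lemma~\ref{lem:window} there is no payment under the lower child up to stage $f(t')\geq f(t)$, a contradiction.
\end{proof}

This proves Proposition~\ref{prop:stack-number}.

\subsection{From a slow stack to a wtt-minimal pair}
\label{sub:5}

\begin{proposition}
\label{prop:wtt}
Let $S$ be a slow stack, and let $X$ and $Y$ consist of the elements of $D_S$ of even and of odd height, respectively. Then $X\equivT Y\equivT D_S$, and every set wtt-reducible to both $X$ and $Y$ is computable.
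\end{proposition}

\begin{proof}
Each of $X,Y$ is computable from $D_S$ and computes an infinite set of permanent markers. Let $Z=\Phi^X=\Psi^Y$, where on input $n$ both functionals query only numbers below a computable bound $u(n)$. Let $f(t)$ be the least stage after $t$ at which they converge and agree on all inputs up to $t$, and let $g$ be a threshold for $f$. If $t\geq g(m)$, then only the largest element of $S_t\res m$ can be removed during $(t,f(t)]$.

Put $t_0:=0$ and $t_{j+1}:=f(t_j)$. Given $n$, find $j$ with $t_j\geq\max\{n,g(u(n))\}$. For each $i>j$ the two computations on input $n$ agree at stage $t_i$, and one of them survives until stage $t_{i+1}$. So their value at stage $t_{j+1}$ is $Z(n)$.
\end{proof}

\subsection{From a slow stack to Turing minimal pairs: the construction}
\label{sub:6}

\begin{proposition}
\label{prop:split}
Let $S$ be a slow stack, and let $\ell$ computably assign a two-element set $\ell(y)\subseteq\IN$ to each marker $y$. Then $D_S$ is the disjoint union of uniformly c.e.\ sets $A_0,A_1,\ldots$ such that $y\in A_i$ implies $i\in\ell(y)$ and, for $i\neq j$, every set computable from both $A_i$ and $A_j$ is computable.
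\end{proposition}

We effectively list the requirements
\[ \mathcal R_e:\quad\text{if $\Phi^{A_i}=\Psi^{A_j}$ is total, then it is computable,} \]
for all $i\neq j$ and all functionals $\Phi,\Psi$. Each marker $y$ on the stack has a \emph{colour} in $\ell(y)$, initially $\min\ell(y)$. The colour may change, and it determines the set that $y$ enters on removal.

As usual for minimal pairs, a strategy restrains one of $A_i,A_j$ at a time and changes sides only when the computations agree. It may recolour markers above a certain boundary, but it has to accept the colours below. By slowness, only the largest marker below the boundary is in danger, so the strategy can restrain a side that this marker will not enter. It lets weaker strategies recolour only when all restrained markers are protected for a long time. This requires guesses at two thresholds.

A \emph{node} is a finite string over the ordered alphabet $0<1<2<\cdots<\fin$. A node is \emph{left} of another if neither is a prefix of the other and it has the smaller symbol at the first difference. Nodes of length $e$ work for $\mathcal R_e$. A \emph{gate} is a node $\tau=\sigma k$ with $k=\langle k_1,k_2\rangle\in\IN$. In its role as a gate it serves $\mathcal R_{|\sigma|}$, whose indices we call $i,j$. It has
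\begin{itemize}
\item a \emph{boundary} $m$, initially $0$;
\item a state, \emph{waiting}, \emph{active} or \emph{broken}, initially waiting;
\item possibly a \emph{restraint} $(c,s)$ with $c\in\{i,j\}$, initially none.
\end{itemize}
To \emph{initialize} the gate at stage $t$ means to set $m:=t$, make it waiting and delete its restraint. Its \emph{candidate} at stage $t$ is the largest element of $S_t\cap[0,m]$, if there is one. A gate can \emph{act} in two ways.

\begin{description}
\item[Switching.]
The gate requests this if $\varphi_{k_1}(m)[t]\conv$ and either it is waiting, or it is active with restraint $(c,s)$ and its candidate has colour $c$. To switch, it chooses $c\in\{i,j\}$ different from the colour of the candidate, if any. It gives every $y\in S_t$ with $y>m$ a colour in $\ell(y)\setminus\{c\}$, takes $(c,t)$ as its new restraint, and becomes active.
\item[Opening.]
The gate requests this if it is active with restraint $(c,s)$, does not request switching, and $\varphi_{k_2}(z)[t]\conv$ for some $z\in S_t$ with $z>s$. To open, it sets $m:=t$ and becomes waiting. It keeps its restraint.
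\end{description}

\noindent{\bf Stage $t>0$.}
First, each marker removed at stage $t$ enters the set given by its colour. A gate with restraint $(c,s)$ becomes broken if a number $y\leq s$ has just entered $A_c$. Then we visit nodes, beginning with the empty one. When $\sigma$ is visited we proceed as follows.
\begin{enumerate}
\item[(I)] If $|\sigma|=t$, the stage ends.
\item[(II)] Compute the largest $n\leq t$ such that the two functionals of $\mathcal R_{|\sigma|}$ currently converge and agree on all inputs below $n$. Call $t$ \emph{$\sigma$-expansionary} if $n$ exceeds all values computed earlier for $\sigma$.
\item[(III)] If $t$ is $\sigma$-expansionary and some gate $\sigma k$ with $k\leq t$ makes a request, take the least such $k$. Initialize all gates to the right of $\sigma k$, and let $\sigma k$ act. If it switches, the stage ends. If it opens, visit $\sigma k$.
\item[(IV)] Otherwise visit $\sigma\,\fin$.
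\end{enumerate}

\subsection{From a slow stack to Turing minimal pairs: the correctness proof}
\label{sub:7}

\begin{lemma}
\label{lem:stable}
If a gate $\tau$ acts at stage $s$, and neither acts nor is initialized during $(s,s']$, then no marker $y\leq s$ is recoloured during $(s,s']$.
\end{lemma}

\begin{proof}
A gate that switches in this period is not left of $\tau$ and does not equal or extend $\tau$. So either it is a proper prefix of $\tau$ and opened at stage $s$, or it is right of $\tau$ and was initialized at stage $s$. In both cases its boundary is at least $s$.
\end{proof}

Call $\sigma$ \emph{good} if it is visited infinitely often and there are only finitely many stages at which a gate left of $\sigma$ acts. The empty node is good.

\begin{lemma}
\label{lem:right-guess}
If $\sigma$ is good and has infinitely many expansionary stages, then some gate $\sigma k$ acts infinitely often.
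\end{lemma}

\begin{proof}
Let $f_1(t)$ be the least $\sigma$-expansionary stage after $t$, and let $\varphi_{k_1}$ be a threshold for $f_1$. Let $f_2(t)$ be the least $\sigma$-expansionary stage $t'>t$ with $\varphi_{k_1}(t)[t']\conv$, and let $\varphi_{k_2}$ be a threshold for $f_2$. Put $k:=\langle k_1,k_2\rangle$ and $\tau:=\sigma k$. There is no circularity here, since the construction treats all $k$ and does not depend on this choice.

Suppose that the lemma fails. A gate properly extending $\sigma k'$ acts only when $\sigma k'$ opens, so $\tau$ is initialized only finitely often. We consider only the time after its last initialization. Then $\tau$ acts at every $\sigma$-expansionary stage $t\geq k$ at which it makes a request.

We claim that $\tau$ never becomes broken. Otherwise let this first happen at stage $r$, through a marker $y\leq s$ of colour $c$, where $(c,s)$ is the restraint and $m$ the boundary at that moment.

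\emph{Case I: $\tau$ was active.}
Its last action was the switch at stage $s$, and $m\leq s$. By Lemma~\ref{lem:stable} the markers in $(m,s]$ have had colours different from $c$ since then, so $y\leq m$. Let $t\geq s$ be the last $\sigma$-expansionary stage before $r$. Then $r\leq f_1(t)$ and $t\geq\varphi_{k_1}(m)$. By \eqref{eq:slow}, $y$ was the candidate at stage $t$. At that stage $\tau$ either switched or did not request switching. In both cases $y$ did not have colour $c$ at the end of stage $t$. By Lemma~\ref{lem:stable} its colour has not changed since, a contradiction.

\emph{Case II: $\tau$ was waiting.}
Since it has a restraint, its last action was the opening at stage $m$. So there is $z\in S_m$ with $z>s\geq y$ and $m\geq\varphi_{k_2}(z)$. By \eqref{eq:slow} we get $y\in S_{f_2(m)}$, that is, $r>f_2(m)$. But then $\tau$ has switched by stage $f_2(m)$, a contradiction.

This proves the claim. Now consider the final state of $\tau$. If it is waiting, it eventually requests switching, because $\varphi_{k_1}$ is total. If it is active, it makes a request at all large stages, because there is a permanent $z>s$ and $\varphi_{k_2}$ is total. So it acts again, a contradiction.
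\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
We show that if $\sigma$ is good, then $\mathcal R_{|\sigma|}$ holds and $\sigma$ has a good immediate extension. If there are only finitely many $\sigma$-expansionary stages, then the requirement holds vacuously and $\sigma\,\fin$ is good.

Otherwise let $k$ be least such that $\tau=\sigma k$ acts infinitely often. Then $\tau$ is initialized only finitely often, and after its last initialization it is never broken. It opens infinitely often. Indeed, otherwise its boundary and its candidate would stabilize, and by Lemma~\ref{lem:stable} it could then switch at most once more. So $\tau$ is good.

Between any two openings $\tau$ switches. Let $s_0<s_1<\cdots$ be the computable sequence of its switching stages after the last initialization. These stages are $\sigma$-expansionary. As $\tau$ is not broken, one of $A_i,A_j$ does not change below $s_n$ during $(s_n,s_{n+1}]$. So every value within the length of agreement at stage $s_n$ reappears at stage $s_{n+1}$. If $\Phi^{A_i}=\Psi^{A_j}$ is total, it can therefore be read off at these stages.
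\end{proof}

\subsection{Conclusion of the proof}
\label{sub:8}

Theorem~\ref{thm:interpolation} follows from Propositions~\ref{prop:number-stack} and~\ref{prop:stack-number}.

In Theorem~\ref{thm:main}, the implications $2\Rightarrow1$ and $5\Rightarrow4$ are trivial. Proposition~\ref{prop:number-stack}, with $C\in\dg a$, gives $1\Rightarrow6$. Proposition~\ref{prop:pairs-stack} gives $3\Rightarrow6$ and $4\Rightarrow6$. Propositions~\ref{prop:stack-number} and~\ref{prop:wtt} give $6\Rightarrow2$ and $6\Rightarrow3$.

For $6\Rightarrow5$, let $\ell(y)$ depend only on $h(y)$, in such a way that every two-element set occurs at infinitely many heights. Apply Proposition~\ref{prop:split}, and let $\dg a_i$ be the degree of $A_i$. Clearly $\dg a_i\leq\dg a$. For $i\neq j$ the set $A_i\oplus A_j$ computes the infinite set of permanent $y$ with $\ell(y)=\{i,j\}$. Hence $\dg a_i\vee\dg a_j=\dg a$ and $\dg a_i\wedge\dg a_j=\dg 0$. If some $\dg a_i$ were $\dg 0$, all the others would equal $\dg a$, which contradicts $\dg a>\dg 0$. So the $\dg a_i$ are nonzero and pairwise incomparable, and they yield the embedding of $M_\omega$. \qed

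\section{Nearly Computable Numbers and Cupping}
\label{sec:cup}

A c.e.\ set $A$, or its degree, is \emph{noncuppable} if $K\leqT A\oplus B$ implies $K\leqT B$ for every c.e.\ set $B$. The noncuppable degrees form an ideal.

\begin{theorem}
\label{thm:cup}
If $\xi$ is nearly computable, $B$ is c.e., and $K\leqT\xi\oplus B$, then $K\leqT B$. In particular, every $M_3$-top is noncuppable.
\end{theorem}

In the classical constructions of noncuppable sets by Cooper, Yates and Harrington (see~\cite{Mi81}), one forces a change in $B$ by enumerating a number into an auxiliary set while $A$ is held fixed. We use the same device. Since we do not control $A$, we need forecasts of its behaviour, and also forecasts of these forecasts. The following criterion will be used again in the next section.

\begin{lemma}
\label{lem:criterion}
Let $A$ be c.e., and let $(p_k)_k$ be a uniformly computable sequence of total functions. Suppose that for every delay $f$ there is a $k$ with the following properties.
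\begin{enumerate}
\item[(F1)] For all $t$, the set $A$ does not change below $p_k(t)$ during $(t,f(t)]$.
\item[(F2)] For every delay $f'$ there is an $l$ such that $p_l$ tends to infinity and $p_l(t)\leq p_k(r)$ whenever $t\leq r\leq f'(t)$.
\end{enumerate}
Then $A$ is noncuppable.
\end{lemma}

\begin{proof}
Let $K\leqT A\oplus B$. We enumerate a set $C$. By the recursion theorem we may use a functional $\Phi$ with $\Phi^{A\oplus B}=C$ in doing so.

Let $d$ code the triple $(k,l,n)$. A \emph{test} for $(k,l,n)$ is a pair $(t,y)$ with $d\leq t$ and $y\leq\min\{p_k(t),p_l(t)\}$ such that $\Phi^{A\oplus B}(d)=0$ at stage $t$, with all queries to $A$ and $B$ below $y$. It is \emph{valid} at a stage $r\geq t$ if $B[r]\res y=B[t]\res y$. Consider the first stage $r>t$, if any, with $p_k(r)<y$ or $n\in K[r]$. If the test is valid at that stage, then it \emph{fires}, and $d$ enters $C[r]$. This defines $C$.

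Let $f(t)$ be the least stage after $t$ at which $\Phi^{A\oplus B}$ outputs $1$ on all of $C[t+1]$. Fix $k$ for this delay. We claim that
\begin{equation}
\label{eq:K}
n\notin K\iff\text{for some $l$, some test for $(k,l,n)$ is valid forever.}
\end{equation}
The right side is c.e.\ in $B$, so the claim yields $K\leqT B$.

Suppose that a test $(t,y)$ for $(k,l,n)$ fires at stage $r$. Then $p_k(s)\geq y$ for $t\leq s<r$. By (F1), $A$ does not change below $y$ during $(t,f(r-1)]$. Yet the value of $\Phi^{A\oplus B}(d)$ changes, so the test becomes invalid. If $n\in K$, then every test for $(k,l,n)$ fires unless it has become invalid already. This proves ``$\Leftarrow$''.

Now let $n\notin K$, and suppose that the right side of \eqref{eq:K} fails. For each $t$ there are only finitely many tests with first component $t$. So there is a delay $f'$ such that, for all $l$, every test $(t,y)$ for $(k,l,n)$ is invalid at stage $f'(t)$. Choose $l$ by (F2). No test for $(k,l,n)$ fires, because $p_k(r)\geq p_l(t)\geq y$ for $t\leq r\leq f'(t)$. So the code $d$ of $(k,l,n)$ is not in $C$, and $\Phi^{A\oplus B}(d)=0$ with queries below some $y$. Since $p_k(t)\geq p_l(t)\to\infty$, for large $t$ the pair $(t,y)$ is a test that is valid forever. This is a contradiction.
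\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
By Proposition~\ref{prop:number-stack} it suffices to show that $D_S$ is noncuppable for every slow stack $S$. With $\max\emptyset:=0$, define
\begin{align*}
p_{2i}(t)&:=\max\{y\in S_t:\varphi_i(y)[t]\conv\},\\
p_{2\langle i,j\rangle+1}(t)&:=\max\{y\in S_t:\varphi_i(y)[t]\conv\text{ and }y<p_{2j}(t)\}.
\end{align*}
If $\varphi_i$ is a threshold for $f$, then $k=2i$ satisfies (F1). If moreover $\varphi_j$ is a threshold for $f'$, then the markers in the second set stay on the stack through stage $f'(t)$. As $S_\infty$ is infinite, $l=2\langle i,j\rangle+1$ satisfies (F2).
\end{proof}

\section{A Noncuppable Set that No Nearly Computable Number Computes}
\label{sec:ideal}

One might now suspect that the c.e.\ sets below nearly computable numbers are just the noncuppable ones. They are not.

\begin{theorem}
\label{thm:strict}
There is a noncuppable c.e.\ set that is not computable from any nearly computable number.
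\end{theorem}

Together with Corollary~\ref{cor:consequences} and Theorem~\ref{thm:cup}, this gives the following.

\begin{corollary}
The c.e.\ degrees computable from nearly computable numbers form a nonzero ideal that is properly contained in the noncuppable degrees. It is defined in the c.e.\ degrees, without parameters, by the property of lying below an $M_3$-top.
\end{corollary}

Definable ideals other than the cappable and the noncuppable degrees were found in \cite{Ni03,YY05,WD07}. We have not determined how our ideal relates to the subideal of the noncuppable degrees studied by Yu and Yang~\cite{YY05}.

For the proof of Theorem~\ref{thm:strict} we first show that a set below a slow stack has one system of warnings that serves all delays. Put
\[ u_e(n,t):=n+|\{\langle m,i\rangle\in W_e[t]:m\leq n\}| . \]
This function is nondecreasing in $n$ and in $t$.

\begin{lemma}
\label{lem:warning}
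Let $A$ be c.e.\ and $A\leqT D_S$ for a slow stack $S$. Then there is an $e>0$ such that $u_e(n,\cdot)$ is bounded for every $n$ and, for every delay $f$, there is a computable $g$ with
\[ n\in A[f(t)]\setminus A[t]\ \Longrightarrow\ t<g(u_e(n,t)). \]
\end{lemma}

\begin{proof}
Let $A=\Gamma^{D_S}$. For $n\notin A[s]$ let $v(n,s)$ be the least $y\in S_s$ such that $\Gamma^{D_S}(n)=0$ at stage $y$, or $s$ if there is none. For $n\in A[s]$ put $v(n,s):=0$. If $n\notin A$, then every large permanent $y$ qualifies. So $v(n,\cdot)$ is bounded for every $n$. Choose $e>0$ with $W_e=\{\langle n,i\rangle:(\exists s)\ i<v(n,s)\}$. Choose a computable, strictly increasing $a$ with $u_e(n,a(s))\geq v(n,s)$ for all $n\leq s$.

Given a nondecreasing delay $f$, let $F(s)$ be the least stage after $s$ at which $\Gamma^{D_S}$ outputs $1$ on all of $A[f(a(s+1))]$. Let $g_0$ be a threshold for $F$, and put $g(u):=a(g_0(u)+1)$.

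Suppose that $n\in A[f(t)]\setminus A[t]$. If $t<a(n)$, we are done. Otherwise $a(s)\leq t<a(s+1)$ for some $s\geq n$, and $y:=v(n,s)\leq u_e(n,t)$. If $y<s$, then $y\in S_s$, and the computation $\Gamma^{D_S}(n)=0$ of stage $y$ is still in place at stage $s$. So $D_S$ changes below $y$ during $(s,F(s)]$, whence $s<g_0(y)$. If $y=s$, then $s\leq g_0(y)$ as well. Thus $t<a(s+1)\leq g(u_e(n,t))$.
\end{proof}

We diagonalize against this property. A witness passes through a sequence of waiting periods before it enters $A$. Part of the way through, it turns back if $u_e$ has issued a new warning. The idea of abandoning an attempt in this way is borrowed from Lachlan's nonbounding construction~\cite{La79}.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
We define strings $\delta_t\in\{0,1\}^t$, calling $t$ a \emph{$\sigma$-stage} if $\sigma\subseteq\delta_t$. Given the prefix $\sigma$ of $\delta_t$ of length $i<t$, let $s$ be the last $\sigma0$-stage before $t$, or $0$ if there is none. Put $\delta_t(i):=0$ if $\varphi_i(x)[t]\conv$ for all $x\leq s$, and $\delta_t(i):=1$ otherwise. The \emph{true path} $P$ is given by $P(i)=0$ iff $\varphi_i$ is total. For each $\rho\subset P$ there are infinitely many $\rho$-stages, and only finitely many $\delta_t$ are left of $\rho$. Given a nondecreasing delay $f$, consideration of an index of $f+1$ shows that every sufficiently long $\rho\subset P$ \emph{outlasts $f$}: any two $\rho$-stages $s<s'$ satisfy $s'>f(s)$.

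\medskip\noindent
\emph{Construction.}
We identify binary strings with their codes. Let $\sigma$ have length $\langle e,k\rangle$, which is at least $e$. Its \emph{witness} at stage $t$ is $x=\langle\sigma,s\rangle$, where $s\leq t$ is the last stage at which $\delta_s$ was left of $\sigma$ or $u_e(|\sigma|,\cdot)$ increased, and $s=0$ if there is none. The node makes \emph{runs} with its witness. A change of witness ends any run in progress. At stage $t$, after the witness has been updated, at most one of the following happens.
\begin{itemize}
\item
Suppose that no run is in progress, $t$ is a $\sigma$-stage, $x\notin A$ so far, and $\varphi_k(u_e(x,t))[t]\conv$. Then a run starts, unless one was started earlier with the same $x$ and the same value $u_e(x,t)$. The witness is placed at \emph{position} $|\sigma|$.
\item
Suppose that a run is in progress, $x$ is at position $j$, and $t$ is a $(\sigma\res j)$-stage. If $j=e$ and $u_e(x,\cdot)$ has increased since the run started, the run ends. Otherwise $x$ moves to position $j-1$ if $j>0$, while if $j=0$ it enters $A$ and the run ends.
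\end{itemize}

\noindent
\emph{No nearly computable number computes $A$.}
Otherwise Proposition~\ref{prop:number-stack} and Lemma~\ref{lem:warning} provide an $e>0$. Let $f(t)$ be the $e$-th $(P\res e)$-stage after $t$, let $g=\varphi_k$ belong to $f$ as in the lemma, and put $\sigma:=P\res\langle e,k\rangle$. The witness of $\sigma$ reaches a final value $x$, and $u_e(x,\cdot)$ reaches a final value too. Every run of $\sigma$ ends, and a run started with these final values cannot turn back. So $x$ enters $A$. The successful run leaves position $e$ at a stage $t$ with $t\geq g(u_e(x,t))$, and $x\in A[f(t)]\setminus A[t]$. This contradicts the choice of $g$.

\medskip\noindent
\emph{The set $A$ is noncuppable.}
Call $x$ \emph{$\rho$-exposed} at stage $t$ if, at the end of that stage, it is the witness of a node $\sigma$ such that
\begin{itemize}
\item $\sigma$ is right of $\rho$ or a proper prefix of $\rho$, or
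\item $\sigma\supseteq\rho$ and $x$ is in a run at a position $\leq|\rho|$.
\end{itemize}

\emph{Claim 1: If $\rho\subset P$, then only finitely many numbers are $\rho$-exposed at infinitely many stages.}

Nodes right of $\rho$ change their witnesses infinitely often, and each proper prefix of $\rho$ has at most one final witness. Let $\sigma\supseteq\rho$ have length $\langle e,k\rangle$. Each of its runs spends only finitely many stages at positions $\leq|\rho|$. If $e>|\rho|$, then a run reaching these positions can no longer turn back, so each witness reaches them in at most one run. Now let $e\leq|\rho|$. Infinitely many runs with one witness $x$ require that $u_e(x,\cdot)$ is unbounded and $u_e(|\sigma|,\cdot)$ is bounded. Then $|\sigma|$ is below the least $n$ for which $u_e(n,\cdot)$ is unbounded. This leaves finitely many nodes for each such $e$, and Claim 1 follows.

\smallskip
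\emph{Claim 2: Let $\rho\subset P$ outlast $f$, and let $t$ be sufficiently large. If $x<t$ is not $\rho$-exposed at stage $t$, then $x$ does not enter $A$ during $(t,f(t)]$. Nor is it $\rho_0$-exposed at any stage in $[t,f(t)]$, for any $\rho_0\subsetneq\rho$.}

The nodes $\sigma$ left of $\rho$ start only finitely many runs altogether. By stage $t$ each of these has ended or is stuck forever at a position $j$ with $\sigma\res j\not\subseteq\rho$. So the claim holds for their witnesses. Witnesses appointed after stage $t$ exceed $t$. We may therefore assume that $x$ is, at stage $t$, the witness of a node $\sigma\supseteq\rho$, and that it is not at a position $\leq|\rho|$. To get beyond position $|\rho|$ it must arrive there at one $\rho$-stage after $t$ and leave at another. The latter exceeds $f(t)$. This proves Claim 2.

\smallskip
We apply Lemma~\ref{lem:criterion} to the uniformly computable family given by $p_{\rho,b,t_0}(t):=0$ for $t<t_0$ and otherwise
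\[ p_{\rho,b,t_0}(t):=\min\bigl(\{t\}\cup\{x\geq b: x\text{ is $\rho$-exposed at stage }t\}\bigr). \]
Given $f$, choose $\rho\subset P$ outlasting $f$, and $b$ above the exceptions in Claim 1. Choose $t_0$ so large that Claim 2 applies from stage $t_0$ on and $A[t_0]\res b=A\res b$. Then $p_{\rho,b,t_0}$ satisfies (F1).

Given $f'$, choose $\rho'$ with $\rho\subsetneq\rho'\subset P$ outlasting $f'$, and $b'\geq b$ above the exceptions for $\rho'$. Choose $t_0'\geq t_0$ such that, from stage $t_0'$ on, Claim 2 applies to $\rho'$ and $f'$ and no number in $[b,b')$ is $\rho$-exposed. By Claim 1 the function $p_{\rho',b',t_0'}$ tends to infinity. By Claim 2 we have $p_{\rho',b',t_0'}(t)\leq p_{\rho,b,t_0}(r)$ for $t\leq r\leq f'(t)$. So (F2) holds, and $A$ is noncuppable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJSS84}
K.~Ambos-Spies, C.~G. Jockusch, R.~A. Shore, and R.~I. Soare.
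An algebraic decomposition of the recursively enumerable degrees and the coincidence of several degree classes with the promptly simple degrees.
\emph{Trans. Amer. Math. Soc.}, 281:109--128, 1984.

\bibitem{CDS98}
P.~Cholak, R.~Downey, and R.~Shore.
Intervals without critical triples.
In \emph{Logic Colloquium '95}, Lecture Notes in Logic 11. Springer, 1998.

\bibitem{DG20}
R.~Downey and N.~Greenberg.
\emph{A Hierarchy of Turing Degrees}.
Annals of Mathematics Studies 206. Princeton University Press, 2020.

\bibitem{DL02}
R.~G. Downey and G.~L. LaForte.
Presentations of computably enumerable reals.
\emph{Theoret. Comput. Sci.}, 284:539--555, 2002.

\bibitem{HJ24}
P.~Hertling and P.~Janicki.
Nearly computable real numbers.
arXiv:2301.08124.

\bibitem{HJ26}
P.~Hertling and P.~Janicki.
Nearly computable numbers with additional properties.
arXiv:2611.15254, 2026.

\bibitem{HoJ}
R.~H\"olzl and P.~Janicki.
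Benign approximations and non-speedability.
arXiv:2303.11986.

\bibitem{La72}
A.~H. Lachlan.
Embedding nondistributive lattices in the recursively enumerable degrees.
In \emph{Conference in Mathematical Logic, London '70}, Lecture Notes in Math. 255, pages 149--177. Springer, 1972.

\bibitem{La79}
A.~H. Lachlan.
Bounding minimal pairs.
\emph{J. Symbolic Logic}, 44:626--642, 1979.

\bibitem{LS80}
A.~H. Lachlan and R.~I. Soare.
Not every finite lattice is embeddable in the recursively enumerable degrees.
\emph{Adv. Math.}, 37:74--82, 1980.

\bibitem{Mi81}
D.~P. Miller.
High recursively enumerable degrees and the anti-cupping property.
In \emph{Logic Year 1979--80}, Lecture Notes in Math. 859, pages 230--245. Springer, 1981.

\bibitem{Ni03}
A.~Nies.
Parameter definability in the recursively enumerable degrees.
\emph{J. Math. Log.}, 3:37--65, 2003.

\bibitem{So87}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
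Springer, 1987.

\bibitem{SW05}
F.~Stephan and G.~Wu.
Presentations of $K$-trivial reals and Kolmogorov complexity.
In \emph{CiE 2005}, Lecture Notes in Comput. Sci. 3526, pages 461--469. Springer, 2005.

\bibitem{WD07}
W.~Wang and D.~Ding.
On the definable ideal generated by the plus cupping c.e.\ degrees.
\emph{Arch. Math. Logic}, 46:321--346, 2007.

\bibitem{Wu01}
G.~Wu.
Prefix-free languages and initial segments of computably enumerable degrees.
In \emph{COCOON 2001}, Lecture Notes in Comput. Sci. 2108. Springer, 2001.

\bibitem{YY05}
L.~Yu and Y.~Yang.
On the definable ideal generated by nonbounding c.e.\ degrees.
\emph{J. Symbolic Logic}, 70:252--270, 2005.

\end{thebibliography}

\end{document}
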